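# Stability for photoacoustic tomography in an unknown acoustic medium with two well chosen illuminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study photoacoustic tomography when neither the optical nor the acoustic properties of the body are known. We exhibit two illuminations, chosen from the shape of the body alone, whose boundary pressure records determine five smooth coefficients with Hölder stability: sound speed, density, acoustic attenuation, diffusion and absorption. The true sound speed is assumed to define a simple metric. No smallness, monotonicity, genericity or nondegeneracy condition is imposed on the medium.

## 1. Introduction

Imaging methods based on coupled physics are usually analysed in two stages. One kind of wave supplies data inside the body, and the parameters governing a second kind are then computed from those data. This division presupposes that the propagation of the first wave is known. In Photoacoustic Tomography (PAT) it often is not, since the acoustic properties of tissue vary from point to point.

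Let $\Omega\subset\mathbb R^n$ be the body. An illumination $g$ produces the photon density $u$ given by
$$
Lu:=-\operatorname{div}(D\nabla u)+\sigma u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{1.1}
$$
where $D$ and $\sigma$ are the diffusion and absorption coefficients. The absorbed energy $H=\sigma u$, extended by zero, generates a pressure wave:
$$
\frac1{\varrho c^2}(p_{tt}+\alpha p_t)-\operatorname{div}\Big(\frac1\varrho\nabla p\Big)=0\ \text{ in }(0,T)\times\mathbb R^n,\qquad p(0)=H,\quad p_t(0)=-\alpha H. \tag{1.2}
$$
Here $c$ is the sound speed, $\varrho$ the density and $\alpha$ the attenuation. What is measured is $p$ on $(0,T)\times\partial\Omega$.

If the acoustic coefficients are known, $H$ can be recovered stably; see [SU2, Ho]. The passage from $H$ to $(D,\sigma)$ is called Quantitative PAT. It was solved in [BU, BR] under a nondegeneracy condition on the solutions, which for $n=3$ cannot be guaranteed by an a priori choice of boundary data [ABD]. Alessandrini, Di Cristo, Francini and Vessella [ADFV] dispensed with this condition. They proved Hölder stability for two illuminations whose ratio is unimodal. Point sources are treated in [BCT].

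Much less is known when $c$ is unknown. For an unconstrained source, the linearized problem for the pair $(c,H)$ is unstable in every Sobolev scale [SU3]. Results for this pair rely on structural hypotheses, such as radial symmetry [FH], harmonicity or independence of one variable [LU, KM], an ordering of the two speeds [KU], a condition of relative uncertainty [Ac], or a prescribed relation between speed and source [Mor]; see also [MZ]. A continuum of sectional illuminations is used in [KS], in the Born approximation, and reconstruction from several illuminations is studied numerically in [DRV]. We know of no earlier theorem that recovers a general variable speed together with the optical coefficients from a fixed finite set of illuminations.

Our purpose is to show that two illuminations are enough for the whole problem (1.1)–(1.2). Besides the unimodality of their ratio, we ask that one of them be rough at every point, in every direction and at every scale (Definition 2.1). A positive $C^2$ function can have this property.

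The argument runs as follows. The source $H$ is smooth inside $\Omega$, but on $\partial\Omega$ it inherits the singularities of $g$. The boundary therefore emits a detectable signal along every ray. We isolate one ray with a Gaussian beam, chosen so that Green's formula eliminates the unknown photon density (Lemma 3.4). A competing source is also smooth inside, and so the rays of the two media must spend nearly the same time in $\Omega$ (Lemma 3.5). This does not tell us where the rays enter, but a comparison of distance functions shows that it suffices to determine $c$ (Lemma 3.6).

Next, the signal that leaves the body immediately serves to calibrate the source. Comparing it with the signal that crosses the body gives the ray transforms of $\alpha$ and of a potential encoding $\varrho$ (Lemma 3.7). Once the acoustic medium is known we recover $H$ and apply [ADFV].

Several ideas are borrowed. Helin, Lassas and Oksanen [HLO] used a single known source with a dense set of singularities to measure the scattering relation; for travel times from unlabeled point sources see [ISTU]. In our problem the source fills the body and depends on the unknowns, and quantitative estimates are needed. The order of recovery (speed, first order term, potential) is the one used for the hyperbolic Dirichlet-to-Neumann map [Mon]. Boundary rigidity of simple sound speeds is due to Mukhometov and Romanov [MR], and we use Croke's proof of it [Cr].

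Section 2 contains the hypotheses and the statements. Section 3 treats the acoustic coefficients, and Section 4 completes the proofs.

## 2. Assumptions and Main Results

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a bounded convex domain whose boundary is $C^\infty$ and has positive principal curvatures. We write $\Omega^e=\mathbb R^n\setminus\overline\Omega$ and denote the outer normal by $\nu$.

Given constants $\lambda$ and $E_k$, $k\ge0$, we consider real coefficients such that
$$
c,\varrho,\alpha\in C^\infty(\mathbb R^n),\qquad c=\varrho=1,\ \ \alpha=0\ \text{ in }\Omega^e,\qquad D,\sigma\in C^\infty(\overline\Omega), \tag{2.1}
$$
$$
\lambda^{-1}\le c,\varrho,D,\sigma\le\lambda,\qquad \|(c,\varrho,\alpha,D,\sigma)\|_{C^k(\overline\Omega)}\le E_k\quad\text{for all }k. \tag{2.2}
$$

A *ray* of $c$ is a unit speed geodesic of the metric $c^{-2}dx^2$. A ray that leaves $\overline\Omega$ continues along a straight line and never returns. A ray tangent to $\partial\Omega$ is a straight line. The part of a ray lying in $\overline\Omega$ is called a *chord*.

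The speed $c$ is *nontrapping* if all its chords have finite length. By compactness the supremum $T_c$ of their lengths is then finite. The speed is *simple* if any two points of $\overline\Omega$ are joined by a unique geodesic, depending smoothly on its endpoints. In that case $c$ is nontrapping, every chord is minimizing, and the distance function is smooth off the diagonal of $\overline\Omega\times\overline\Omega$.

For $(z,\omega)\in\partial\Omega\times S^{n-1}$ and $0<h\le1$ we set
$$
\Phi_{z,\omega}(x)=\omega\cdot(x-z)+\tfrac i2|x-z|^2,\qquad \mathcal T_hg(z,\omega)=\int_{\partial\Omega}g\,e^{i\Phi_{z,\omega}/h}\,dS .
$$
We call $h$ *dyadic* if $h=2^{-k}$ with $k\in\mathbb N$.

**Definition 2.1.** Given an integer $s\ge1$ and $h_0>0$, we say that $g\in C(\partial\Omega)$ is *uniformly rough* if the following holds. For every dyadic $h\le h_0$ and every $(z,\omega)\in\partial\Omega\times S^{n-1}$ there is $(z',\omega')\in\partial\Omega\times S^{n-1}$ with
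$$
|z-z'|+|\omega-\omega'|\le h,\qquad |\mathcal T_hg(z',\omega')|\ge h^s .
$$

The definition makes no reference to the medium. It is satisfied by a speckle pattern with many scales.

**Proposition 2.2.** *Let $\phi\in C_0^\infty(B_1(0))$ with $\phi\ge0$ and $\phi(0)>0$. For each dyadic $h$ let $Z_h$ be a maximal $h/2$-separated subset of $\partial\Omega$. Let $\xi_{h,z}$ be independent and uniformly distributed in $[0,1]$. Then*
$$
g(x)=1+\sum_{h\ \mathrm{dyadic}}h^3\sum_{z\in Z_h}\xi_{h,z}\,\phi\Big(\frac{x-z}h\Big) \tag{2.3}
$$
*belongs to $C^2(\partial\Omega)$ and is almost surely uniformly rough, with $s=3n+1$ and some $h_0>0$.*

We fix once and for all two positive illuminations $g_1,g_2\in C^2(\partial\Omega)$ such that
$$
g_1\text{ is uniformly rough},\qquad g_2/g_1\text{ has exactly two critical points on }\partial\Omega. \tag{2.4}
$$
For instance, $g_1$ may be a typical realization of (2.3), and $g_2=(R+x_1)g_1$ with $R>\max_{\overline\Omega}|x_1|$.

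We compare two media, distinguished by a superscript $j=1,2$. The first is regarded as the true one. Let $H_i^{(j)}$ and $p_i^{(j)}$ be the absorbed energy and the pressure produced by $g_i$ in medium $j$. Since $H_i^{(j)}$ jumps across $\partial\Omega$, it is convenient to work with
$$
P_i^{(j)}(t)=\int_0^tp_i^{(j)}(t')\,dt',
$$
which belongs to $C([0,T];H^1(\mathbb R^n))$. An $L^2$ bound for the error in $p$ on $(0,T)\times\partial\Omega$ implies one for the error in $P$.

The *a priori data* are $\Omega$, $T$, $\lambda$, $(E_k)$, $g_1$, $g_2$, $s$, $h_0$ and the acoustic coefficients of the first medium.

**Theorem 2.3.** *Assume (2.1), (2.2) for both media, and (2.4). Let $c^{(1)}$ be simple and $T>T_{c^{(1)}}$. If*
$$
\|P_i^{(1)}-P_i^{(2)}\|_{L^2((0,T)\times\partial\Omega)}\le\varepsilon\quad(i=1,2),\qquad \|D^{(1)}-D^{(2)}\|_{L^\infty(\partial\Omega)}\le\varepsilon', \tag{2.5}
$$
*then*
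$$
\|c^{(1)}-c^{(2)}\|_{C^1(\overline\Omega)}+\|\varrho^{(1)}-\varrho^{(2)}\|_{C^1(\overline\Omega)}+\|\alpha^{(1)}-\alpha^{(2)}\|_{C^1(\overline\Omega)}\le C\varepsilon^{\theta_0}, \tag{2.6}
$$
$$
\|D^{(1)}-D^{(2)}\|_{L^2(\Omega)}+\|\sigma^{(1)}-\sigma^{(2)}\|_{L^2(\Omega)}\le C(\varepsilon+\varepsilon')^{\theta}. \tag{2.7}
$$
*The exponent $\theta_0\in(0,1)$ depends only on $n$ and $s$. The constants $C$ and $\theta\in(0,1)$ depend only on the a priori data.*

No geometric hypothesis is made on $c^{(2)}$.

Uniqueness also holds for a class of speeds that may have conjugate points. Following [SUV], we say that $c$ satisfies the *foliation condition* if there is a smooth $r:\overline\Omega\to[0,\infty)$ with these properties. The level sets $\{r=t\}$, $0\le t<t_*$, are strictly convex for $c^{-2}dx^2$, and $dr\neq0$ on them. The level set $\{r=0\}$ is $\partial\Omega$, and the complement in $\overline\Omega$ of the union of these level sets has empty interior.

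**Theorem 2.4.** *Let $n\ge3$. In Theorem 2.3, replace simplicity by the hypothesis that $c^{(1)}$ is nontrapping and satisfies the foliation condition. If $\varepsilon=\varepsilon'=0$, the five coefficients of the two media coincide.*

**Remark 2.5.** The proof of (2.6) uses only the record produced by $g_1$. It is unchanged if $H=\Gamma\sigma u$ with an unknown Grüneisen coefficient $\Gamma$ subject to the same bounds as $\sigma$. There is no conflict with [SU3], which concerns smooth sources.

**Remark 2.6.** We do not treat arbitrary sound speeds, nonsmooth coefficients or partial boundary data. The exponents we obtain are small, and we have not tried to optimize them.

## 3. Auxiliary results

Theorem 2.3 rests on the stable recovery of a wave operator from a single wave whose source is only partly known.

We call $\mathfrak m=(c,\alpha,q)$ an *acoustic triple* if its entries are real smooth functions on $\mathbb R^n$, equal to $(1,0,0)$ in $\Omega^e$, with $\lambda^{-1}\le c\le\lambda$ and with all $C^k$ norms bounded in terms of the a priori data. Put
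$$
\mathcal P=c^{-2}(\partial_t^2+\alpha\partial_t)-\Delta+q,\qquad \mathcal P^*=c^{-2}(\partial_t^2-\alpha\partial_t)-\Delta+q .
$$
For $f\in L^2(\Omega)$, extended by zero, let $Q=Q[\mathfrak m,f]$ solve
$$
\mathcal PQ=0,\qquad Q(0)=0,\quad Q_t(0)=f .
$$
We write $\|\cdot\|_e$ for the norm of $L^2((0,T)\times\Omega^e)$. The letters $C$ and $\kappa$ denote positive constants depending only on the a priori data.

**Theorem 3.1.** *Let $\mathfrak m_1,\mathfrak m_2$ be acoustic triples, with $c_1$ simple and $T>T_{c_1}$. Let $f_1=mu$, where $u$ solves (1.1) with $g=g_1$, the coefficients $D,\sigma$ are as in (2.1)–(2.2), and $m$, $1/m$ are real and a priori bounded in every $C^k(\overline\Omega)$. Let $f_2\in C^\infty(\Omega)$ be real and satisfy*
$$
|\partial^\beta f_2(x)|\le C_\beta\operatorname{dist}(x,\partial\Omega)^{-|\beta|}\quad\text{for all }\beta. \tag{3.1}
$$
*Set $\delta=\|Q[\mathfrak m_1,f_1]-Q[\mathfrak m_2,f_2]\|_e$. Then*
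$$
\|\mathfrak m_1-\mathfrak m_2\|_{C^1}\le C\delta^{\theta_1},
$$
*where $\theta_1\in(0,1)$ depends only on $n$ and $s$.*

The proof requires several lemmas. Except in Lemma 3.6, they use only that $c_1$ is nontrapping. We set
$$
F_j=c_j^{-2}f_j,\qquad K=s+5 .
$$
Throughout the lemmas, $h$ is dyadic and
$$
h\le h_1,\qquad \delta\le h^K, \tag{3.2}
$$
where $h_1\le h_0$ is a small dyadic number depending on the a priori data.

Fix $T_0\in(T_{c_1},T)$. Any ray of $c_1$ that is in $\overline\Omega$ at time $0$ has distance at least some $r_1>0$ from $\Omega$ at all times $t\ge T_0$. Fix also a smooth function $\eta(t)$ equal to $1$ on $[0,T_0]$ and to $0$ near $T$. For $Q=Q[\mathfrak m,f]$ and smooth $V$ with compact support in $x$, integration by parts gives
$$
\int c^{-2}f\,V(0)\,dx=\int_0^T\!\!\int Q\,\big(\eta\,\mathcal P^*V+[\mathcal P^*,\eta]V\big)\,dx\,dt . \tag{3.3}
$$

We first recall the construction of Gaussian beams [Ra]; see also [LRT]. Let $\gamma:[0,T]\to\mathbb R^n$ be a ray of $c$, and write $y=x-\gamma(t)$. For a phase $\Phi$ define
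$$
X=c^{-2}\Phi_t\partial_t-\nabla\Phi\cdot\nabla,\qquad \mathcal L=2X+c^{-2}\Phi_{tt}-\Delta\Phi-c^{-2}\alpha\Phi_t .
$$
Then
$$
e^{-i\Phi/h}\mathcal P^*(e^{i\Phi/h}a)=-h^{-2}(c^{-2}\Phi_t^2-\nabla\Phi\cdot\nabla\Phi)a+ih^{-1}\mathcal La+\mathcal P^*a . \tag{3.4}
$$
Let $J_K$ be the finite dimensional space of tuples $\mathbf a=(a_0,\dots,a_K)$ of complex polynomials in $y$ with $\deg a_k\le2(K-k)$.

**Lemma 3.2** ([Ra]). *There are a polynomial $\Phi$ in $y$ of degree at most $2K+2$ and amplitudes $\mathbf a(t)\in J_K$, all smooth in $t$, such that*
$$
\Phi=c(\gamma)^{-2}\dot\gamma\cdot y+\tfrac12\,y\cdot M(t)y+O(|y|^3),\qquad \operatorname{Im}M(t)>0,
$$
$$
c^{-2}\Phi_t^2-\nabla\Phi\cdot\nabla\Phi=O(|y|^{2K+3}),
$$
$$
\mathcal La_k=i\mathcal P^*a_{k-1}+O(|y|^{2(K-k)+1}),\qquad a_{-1}=0. \tag{3.5}
$$
*The amplitudes, and the terms of $\Phi$ of degree at least two, can be prescribed at one time, subject only to $\operatorname{Im}M>0$. They are then determined by ordinary differential equations that involve only the Taylor coefficients of $\mathfrak m$ along $\gamma$. The equations for $\Phi$ involve only $c$, and those for $\mathbf a$ are linear.*

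On the ray $X=-c^{-2}\frac d{dt}$, and $X$ preserves the order of vanishing at $y=0$. Hence any equation $Xa+ba=e+O(|y|^{l+1})$ has a unique polynomial solution of degree at most $l$ with given value at one time.

The associated beam is
$$
U=\chi(y)\,e^{i\Phi/h}\sum_{k=0}^Kh^ka_k .
$$
Here $\chi$ equals $1$ near $0$ and is supported in a ball of radius less than $r_1$ on which $\operatorname{Im}\Phi\ge\kappa|y|^2$. From (3.4) and the bound $|y|^le^{-\kappa|y|^2/h}\le Ch^{l/2}$ we obtain
$$
|\mathcal P^*U|\le C|\mathbf a|h^{K-1},\qquad |U|+h|U_t|\le C|\mathbf a|\,e^{-\kappa|y|^2/h}, \tag{3.6}
$$
where $|\mathbf a|$ is the norm of the prescribed amplitudes. By continuous dependence in the differential equations, $\chi$, $\kappa$ and $C$ can be taken uniform over all acoustic triples, all rays, and compact sets of prescribed phases.

Given $(z,\omega)\in\partial\Omega\times S^{n-1}$, let $\gamma_1$ be the ray of $c_1$ with $\gamma_1(0)=z$ and $\dot\gamma_1(0)=\omega$. Let $\gamma_2$ be the ray of $c_2$ that coincides with $\gamma_1$ on $[T_0,T]$. For $\mathbf a\in J_K$ define the wave packet
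$$
W_{\mathbf a}(x)=e^{i\Phi_{z,\omega}(x)/h}\sum_kh^ka_k(x-z).
$$
Let $U_1$ be the beam for $\mathfrak m_1$ along $\gamma_1$ with phase $\Phi_{z,\omega}$ and amplitudes $\mathbf a$ at time $0$. Let $U_2$ be the beam for $\mathfrak m_2$ along $\gamma_2$ that has the same data as $U_1$ at time $T$.

**Lemma 3.3.** *For every $(z,\omega)$ and every $\mathbf a\in J_K$,*
$$
\Big|\int F_1W_{\mathbf a}-\int F_2U_2(0)\Big|\le C|\mathbf a|\,h^{K-1}. \tag{3.7}
$$

*Proof.* On $[T_0,T]$ the two beams coincide and are supported in $\Omega^e$. Therefore
$$
[\mathcal P_j^*,\eta]U_j=2\eta'\partial_tU_1+\eta''U_1\qquad(j=1,2).
$$
This function is supported in $[T_0,T]\times\Omega^e$, and its $L^2$ norm is at most $C|\mathbf a|h^{-1}$.

Write (3.3) for both media and subtract. The commutator terms contribute at most $C|\mathbf a|h^{-1}\delta$. The other terms contribute at most $C|\mathbf a|h^{K-1}$, by (3.6) and the energy estimate. Finally, $U_1(0)-W_{\mathbf a}$ is exponentially small in $1/h$. Now use (3.2). ∎

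The next lemma is the only point of this section at which the diffusion equation is used.

**Lemma 3.4.** *Let $N\in\{K-1,K\}$. For every $(z,\omega)$ there is $\mathbf a^*\in J_N$, with $|\mathbf a^*|\le C$, such that*
$$
\Big|\int F_1W_{\mathbf a^*}+h^2\,\mathcal T_hg_1(z,\omega)\Big|\le Ch^N. \tag{3.8}
$$

*Proof.* Choose $b\in C^\infty(\overline\Omega)$, a priori bounded in every $C^k$, with $b=0$ and $D\partial_\nu b=1$ on $\partial\Omega$. Put $\Psi=b\,e^{i\Phi_{z,\omega}/h}$. Since $Lu=0$ and $\Psi=0$ on $\partial\Omega$, Green's formula gives
$$
\int_\Omega u\,L\Psi=-\int_{\partial\Omega}g_1D\,\partial_\nu\Psi\,dS=-\mathcal T_hg_1(z,\omega).
$$
On the other hand,
$$
h^2L\Psi=e^{i\Phi_{z,\omega}/h}(b_0+hb_1+h^2b_2),
$$
where the $b_k$ are independent of $h$ and bounded in every $C^l(\overline\Omega)$, uniformly in $(z,\omega)$.

For $k\le2$ let $a_k^*$ be the Taylor polynomial at $z$, of degree $2(N-k)$, of $c_1^2b_k/m$. For $k>2$ let $a_k^*=0$. Then, in $\Omega$,
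$$
|c_1^{-2}m\,W_{\mathbf a^*}-h^2L\Psi|\le C\sum_{k\le2}h^k|x-z|^{2(N-k)+1}e^{-|x-z|^2/(2h)}\le Ch^N .
$$
Multiply by $u$, which is bounded by the maximum principle, and integrate. ∎

For $x\in\partial\Omega$ and a unit vector $v$ with $v\cdot\nu(x)\ge0$, let $\ell_j(x,v)\in[0,\infty]$ be the length of the chord of $c_j$ that ends at $x$ with velocity $v$.

**Lemma 3.5.** *We have $\sup|\ell_1-\ell_2|\le Ch^{1/8}$, and $c_2$ is nontrapping.*

*Proof. Step 1.* Put $G(z,\omega)=\gamma_2(0)$. We claim that
$$
\operatorname{dist}(G(z,\omega),\partial\Omega)\le Ch^{1/4}\quad\text{for all }(z,\omega). \tag{3.9}
$$
The map $G$ is obtained by composing two geodesic flows, so it is Lipschitz with an a priori constant. By Definition 2.1 it is therefore enough to consider points where $|\mathcal T_hg_1(z,\omega)|\ge h^s$.

Suppose that at such a point $z_2=G(z,\omega)$ has distance at least $h^{1/4}$ from $\partial\Omega$. Build $U_1,U_2$ from the amplitudes $\mathbf a^*\in J_K$ of Lemma 3.4. Let $\zeta$ be a standard cutoff supported in $B_{h^{1/4}/2}(z_2)$ and equal to $1$ on the concentric ball of half the radius.

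By (3.6), $(1-\zeta)U_2(0)$ is smaller than any power of $h$. By (3.1), $\zeta F_2$ is smooth and its derivatives of order $k$ are $O(h^{-k/4})$. (It vanishes if $z_2\in\Omega^e$.) On the support of $\zeta$ the phase of $U_2(0)$ satisfies $\operatorname{Im}\Phi\ge0$ and $|\nabla\Phi|\ge1/(2\lambda)$. Each integration by parts with the operator $-ih|\nabla\Phi|^{-2}\overline{\nabla\Phi}\cdot\nabla$ thus gains a factor $h^{3/4}$, and so
$$
\Big|\int F_2U_2(0)\Big|\le Ch^K .
$$
Now (3.7) and (3.8) give $h^{s+2}\le Ch^{K-1}=Ch^{s+4}$. This is false for small $h_1$, and (3.9) follows.

*Step 2.* Let $d_\Omega$ be the signed Euclidean distance to $\partial\Omega$, negative in $\Omega$. The function $\varphi=d_\Omega+d_\Omega^2$ has positive definite Hessian near $\partial\Omega$. Moreover $|\nabla c_j|\le C|d_\Omega|$. Hence, in a collar of $\partial\Omega$ of a priori width, every ray $\gamma$ of either speed satisfies
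$$
\kappa\le(\varphi\circ\gamma)''\le C. \tag{3.10}
$$

Fix $(x,v)$, and shift time so that $\gamma_j$ is the ray of $c_j$ with $\gamma_j(0)=x$ and $\dot\gamma_j(0)=v$. Put $\psi=\varphi\circ\gamma_2$. Applying (3.9) at the entry point of $\gamma_1$, we find that $\gamma_2(-\ell_1)$ is within $Ch^{1/4}$ of $\partial\Omega$. There are two cases.

- If $\psi(-\ell_1)\le0$, move from $-\ell_1$ in a time direction in which $\psi$ does not initially decrease. By (3.10), $\psi$ reaches $0$ within time $Ch^{1/8}$.
- If $\psi(-\ell_1)>0$, then $\ell_2<\ell_1$, $\psi(-\ell_2)=0$ and $\psi'(-\ell_2)\le0$. By (3.10), $\frac\kappa2(\ell_1-\ell_2)^2\le\psi(-\ell_1)\le Ch^{1/4}$.

So either $|\ell_1-\ell_2|\le Ch^{1/8}$ or $\ell_1\le Ch^{1/8}$. Suppose the latter. Since $\varphi\circ\gamma_1$ vanishes at $0$ and at $-\ell_1$, we have $0\le v\cdot\nu\le C\ell_1$. Then $\psi(-t)\ge-C\ell_1t+\frac\kappa2t^2$ for $t$ in a fixed interval $[0,t_0]$, which gives $\ell_2\le C\ell_1$. The estimate follows in both cases.

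*Step 3.* Consider the $c_2$-unit vectors over $\overline\Omega$ whose forward ray leaves $\overline\Omega$. They form a nonempty relatively open set. This set is also closed, because every such ray leaves within the time $\sup\ell_2<\infty$. The sphere bundle is connected, so no ray is trapped. ∎

**Lemma 3.6.** *Let $c_1$ be simple and $c_2$ nontrapping, and put $\mu=\sup|\ell_1-\ell_2|$. Then*
$$
\|c_1-c_2\|_{L^2}^2\le C\mu .
$$

*Proof.* Let $d_j$ be the distance of $c_j^{-2}dx^2$ on $\mathbb R^n$. We first show that
$$
d_2(x,z)\ge d_1(x,z)-\mu\qquad(x,z\in\partial\Omega). \tag{3.11}
$$
Fix $z$ and let $x$ minimize $d_2(\cdot,z)-d_1(\cdot,z)$ on $\partial\Omega$. We may suppose that the minimum is negative, so that $x\ne z$. A minimizing geodesic of $c_j$ from $z$ to $x$ is a chord. Call its final velocity $v_j$.

Let $x(t)$ be a curve in $\partial\Omega$ with $x(0)=x$. The first variation formula gives
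$$
d_2(x(t),z)\le d_2(x,z)+t\,v_2\cdot\dot x(0)+o(t).
$$
For $d_1$ the same relation holds with $v_1$ and with equality, because $c_1$ is simple. Since $x$ is a minimum and $t$ may have either sign, $v_1$ and $v_2$ have the same tangential part. Both are outward unit vectors, so $v_1=v_2=:v$. Therefore the minimum equals $\ell_2(x,v)-\ell_1(x,v)\ge-\mu$, which proves (3.11).

We now follow Croke [Cr]. Santaló's formula, valid for both speeds, reads
$$
\int_{\partial\Omega}\int_{v\cdot\nu>0}\Big(\int_{-\ell_j}^0w(\gamma_j(t))\,dt\Big)(v\cdot\nu)\,dv\,dS=|S^{n-1}|\int_\Omega w\,c_j^{-n}\,dx .
$$
Take $w=c_1/c_2$. The integral of $w$ along a chord of $c_1$ is the $c_2$-length of that chord. By (3.11) it is at least $\ell_1-\mu$. Hence
$$
\int_\Omega(w-1)\,c_1^{-n}\ge-C\mu .
$$
Santaló's formula for the constant function $1$ gives
$$
\int_\Omega(w^n-1)\,c_1^{-n}=\int_\Omega(c_2^{-n}-c_1^{-n})\le C\mu .
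$$
Since $w^n-1-n(w-1)\ge(w-1)^2$ for $w>0$ and $n\ge2$, the lemma follows. ∎

We turn to the lower order terms. For a function $\phi$ vanishing in $\Omega^e$ let
$$
I\phi(z,\omega)=\int_0^T\phi(\gamma_1(t))\,dt,
$$
where $\gamma_1$ is again the ray of $c_1$ issued from $(z,\omega)$ at time $0$. Since $T>T_{c_1}$, the values of $I\phi$ include the integrals of $\phi$ over all chords. Put $d=\dim J_K$.

**Lemma 3.7.** *Suppose $c_1=c_2=c$. Then*
$$
\sup|I(\alpha_1-\alpha_2)|\le Ch^{1/d}.
$$
*If in addition $\alpha_1=\alpha_2$, then*
$$
\sup|I(c^2(q_1-q_2))|\le Ch^{1/d}.
$$

*Proof.* The beams $U_1,U_2$ now have the same ray and the same phase. Denote their amplitudes by $a_k^{(1)}$ and $a_k^{(2)}$. The map $\mathcal S:\mathbf a^{(1)}(0)\mapsto\mathbf a^{(2)}(0)$ is a linear operator on $J_K$, independent of $h$, with norm at most $C$. By (3.7),
$$
\Big|\int F_1W_{\mathbf a}-\int F_2W_{\mathcal S\mathbf a}\Big|\le C|\mathbf a|h^{K-1}. \tag{3.12}
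$$

*Step 1: calibration of the source.* If $\omega\cdot\nu(z)\ge0$, the ray stays in $\overline{\Omega^e}$, where $\mathfrak m_1$ and $\mathfrak m_2$ agree to infinite order. Then $\mathcal S$ is the identity, and
$$
\Big|\int(F_1-F_2)W_{\mathbf a}\Big|\le C|\mathbf a|h^{K-1}\qquad(\mathbf a\in J_K). \tag{3.13}
$$
The function $F_1-F_2$ is real, and complex conjugation turns a packet with direction $\omega$ into one with direction $-\omega$. So (3.13) holds for every $\omega$. Applying it to $\mathcal S\mathbf a$ and using (3.12), we eliminate $F_2$:
$$
\Big|\int F_1W_{(\mathcal S-\mathrm{Id})\mathbf a}\Big|\le C|\mathbf a|h^{K-1}. \tag{3.14}
$$

The ray transforms in the statement are Lipschitz in $(z,\omega)$. As before, we may therefore assume that $|\mathcal T_hg_1(z,\omega)|\ge h^s$.

*Step 2: attenuation.* Let $A$ be the polynomial in $y$ of degree at most $2K$ such that
$$
2XA=c^{-2}(\alpha_2-\alpha_1)\Phi_tA+O(|y|^{2K+1}),\qquad A=1\ \text{ for }t\ge T_0 .
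$$
Then $\mathcal L_2(Aa)=A\mathcal L_1a+O(|y|^{2K+1})$ for every smooth $a$. On the ray $\dot A=\frac12(\alpha_2-\alpha_1)A$, so the value of $A$ at $t=0$, $y=0$ is
$$
A_0=\exp\big(\tfrac12I(\alpha_1-\alpha_2)(z,\omega)\big).
$$

Suppose that $a^{(1)}_l(0)=0$ for all $l<k$. By (3.5) these amplitudes vanish for all times, and so do the $a^{(2)}_l$ with $l<k$. Moreover $a_k^{(2)}$ is the truncation of $Aa_k^{(1)}$ at degree $2(K-k)$. Order the monomial basis of $J_K$ first by the index $k$ and then by degree. In this basis $\mathcal S$ is triangular, and all its diagonal entries equal $A_0$.

If $A_0=1$ there is nothing to prove. Otherwise, by Cramer's rule, we can solve $(\mathcal S-\mathrm{Id})\mathbf a=\mathbf a^*$ with $|\mathbf a|\le C|A_0-1|^{-d}$, where $\mathbf a^*\in J_K$ is given by Lemma 3.4. Since $A_0$ is bounded, (3.8) and (3.14) yield
$$
h^{s+2}\le C|A_0-1|^{-d}h^{s+4}.
$$
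Thus $|A_0-1|\le Ch^{1/d}$, which gives the first assertion.

*Step 3: potential.* Now $\mathcal L_1=\mathcal L_2=\mathcal L$. The differences $e_k=a_k^{(2)}-a_k^{(1)}$ vanish for $t\ge T_0$ and satisfy
$$
\mathcal Le_k=i\mathcal P_2^*e_{k-1}+i(q_2-q_1)a^{(1)}_{k-1}+O(|y|^{2(K-k)+1}).
$$
In particular $e_0=0$. Regard $J_{K-1}$ as a subspace of $J_K$, and define $\mathcal S':J_{K-1}\to J_{K-1}$ by $\mathcal S'\mathbf a=(e_1,\dots,e_K)|_{t=0}$. Then
$$
W_{(\mathcal S-\mathrm{Id})\mathbf a}=h\,W_{\mathcal S'\mathbf a}.
$$
Let $B$ be the polynomial of degree at most $2K$ with $2XB=i(q_2-q_1)+O(|y|^{2K+1})$ and $B=0$ for $t\ge T_0$. Its value at $t=0$, $y=0$ is
$$
B_0=\tfrac i2\,I\big(c^2(q_2-q_1)\big)(z,\omega).
$$

If $a_l^{(1)}(0)=0$ for $l<k$, then $e_l=0$ for $l\le k$, and $e_{k+1}$ is the truncation of $Ba_k^{(1)}$. So $\mathcal S'$ is triangular with all diagonal entries equal to $B_0$.

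If $B_0\neq0$, solve $\mathcal S'\mathbf a=\mathbf a^*$, where $\mathbf a^*\in J_{K-1}$ is given by Lemma 3.4. Since $B_0$ is bounded and $\dim J_{K-1}\le d$, we have $|\mathbf a|\le C|B_0|^{-d}$. Now (3.8) and (3.14) give
$$
h^{s+3}\le C|B_0|^{-d}h^{s+4},
$$
and the second assertion follows. ∎

**Lemma 3.8.** *For acoustic triples $\mathfrak m,\mathfrak m'$ and $f\in L^2(\Omega)$,*
$$
\|Q[\mathfrak m',f]-Q[\mathfrak m,f]\|_e\le C\|\mathfrak m'-\mathfrak m\|_{C^1}\|f\|_{L^2}.
$$

*Proof.* Let $Q=Q[\mathfrak m,f]$. The difference $Y=Q[\mathfrak m',f]-Q$ has zero initial data and solves
$$
c'^2\,\mathcal P'Y=(\alpha-\alpha')Q_t+(c'^2-c^2)\Delta Q+(c^2q-c'^2q')Q .
$$
By the energy estimate for $Q$, the right-hand side is bounded in $L^\infty(0,T;H^{-1})$ by $C\|\mathfrak m'-\mathfrak m\|_{C^1}\|f\|_{L^2}$. The energy estimate in $L^2\times H^{-1}$ for $Y$ gives the result. ∎

*Proof of Theorem 3.1.* We use the following result of Stefanov and Uhlmann [SU1]. Let $c_1$ be simple, and let $\mathcal N\phi(x)$ be the integral, over all unit directions at $x$, of the integrals of $\phi$ along the rays through $x$. Then, for a slightly larger domain $\Omega_1\supset\overline\Omega$,
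$$
\|\phi\|_{L^2(\Omega)}\le C\|\mathcal N\phi\|_{H^1(\Omega_1)}\qquad(\phi\in L^2(\Omega)).
$$
If $\phi$ vanishes in $\Omega^e$ and is a priori bounded in $C^2(\mathbb R^n)$, then $|\mathcal N\phi|\le C\sup|I\phi|$ and $\|\mathcal N\phi\|_{C^2(\overline{\Omega_1})}\le C$. By interpolation,
$$
\|\phi\|_{L^2}\le C\big(\sup|I\phi|\big)^{1/2}. \tag{3.15}
$$
We also use $\|\phi\|_{C^1}\le C\|\phi\|_{L^2}^{1/2}\|\phi\|_{H^{n+3}}^{1/2}$. Below, $\theta$ denotes various positive exponents depending only on $n$ and $s$.

If $\delta\ge h_1^K$, the theorem follows from the a priori bounds. Otherwise choose a dyadic $h$ satisfying (3.2) with $h^K\le2^K\delta$, or let $h\to0$ if $\delta=0$. Lemmas 3.5 and 3.6 give
$$
\|c_1-c_2\|_{C^1}\le C\delta^\theta .
$$

Replace $\mathfrak m_2$ by $(c_1,\alpha_2,q_2)$, keeping the source $f_2$. By Lemma 3.8 the new value of $\delta$ is at most $C\delta^\theta$. Choose $h$ for this new value in the same way. The first part of Lemma 3.7 and (3.15) give $\|\alpha_1-\alpha_2\|_{C^1}\le C\delta^\theta$.

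Finally replace the second triple by $(c_1,\alpha_1,q_2)$. Lemma 3.8, the second part of Lemma 3.7 and (3.15) give $\|q_1-q_2\|_{C^1}\le C\delta^\theta$. ∎

It remains to show that uniformly rough illuminations exist.

*Proof of Proposition 2.2.* For fixed $h$ the supports of the bumps have bounded overlap. The corresponding term of (2.3) therefore has $C^2$ norm at most $Ch$, and the series converges in $C^2$.

Let $\Theta_h$ be a maximal $h/2$-separated subset of $S^{n-1}$. Every $(z,\omega)$ is within distance $h$ of $Z_h\times\Theta_h$, and this set has at most $Ch^{-2(n-1)}$ elements.

Fix $(z,\omega)\in Z_h\times\Theta_h$. For $|x-z|\le h$ we have $\operatorname{Re}e^{i\Phi_{z,\omega}(x)/h}\ge e^{-1/2}\cos1$. Hence $\operatorname{Re}\mathcal T_hg(z,\omega)$ is an affine function of $\xi_{h,z}$ with slope at least $\kappa h^{n+2}$. Conditioning on the other variables gives
$$
\mathbb P\big(|\mathcal T_hg(z,\omega)|<h^{3n+1}\big)\le Ch^{2n-1}.
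$$
The probability that this happens at some point of $Z_h\times\Theta_h$ is at most $Ch$. This is summable over dyadic $h$, and the Borel–Cantelli lemma concludes the proof. ∎

## 4. Proof of Theorems 2.3 and 2.4

We need the stable recovery of the source in a known acoustic medium. The argument is the usual one of compactness and uniqueness [BLR, SU2, Ho]. We include it because our sources do not vanish at $\partial\Omega$.

**Proposition 4.1.** *Let $\mathfrak m$ be an acoustic triple with $c$ nontrapping, and let $T>T_c$. There is $C$, depending on $\mathfrak m$, $\Omega$ and $T$, such that*
$$
\|f\|_{H^{-1}(\mathbb R^n)}\le C\|Q[\mathfrak m,f]\|_e\qquad(f\in L^2(\Omega)).
$$

*Proof.* The map $f\mapsto Q[f]=Q[\mathfrak m,f]$ is bounded from $H^{-1}$ to $C([0,T];L^2)$. Suppose that $\|f_k\|_{H^{-1}}=1$ and $\|Q[f_k]\|_e\to0$. We may assume that $f_k$ converges weakly to some $f\in H^{-1}$ supported in $\overline\Omega$. Then $Q[f]=0$ in $(0,T)\times\Omega^e$.

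The coefficients are smooth and independent of time. By Tataru's unique continuation theorem [Ta], applied after mollifying in time, $Q[f]$ vanishes where
$$
|t-T/2|+d_c(x,\Omega^e)<T/2,
$$
with $d_c$ the distance of $c^{-2}dx^2$. Every chord through $x$ has length at least $2d_c(x,\Omega^e)$, so $2d_c(x,\Omega^e)\le T_c<T$. Thus $Q[f]=0$ near $t=T/2$, and solving backwards gives $f=0$.

Take $T_0\in(T_c,T)$ and $\eta$ as in Section 3. No ray that is in $\overline\Omega$ at time $0$ is there at a time $t\ge T_0$. By propagation of singularities, $Q[\tilde f]$ is smooth near $[T_0,T]\times\overline\Omega$ for every $\tilde f\in H^{-1}$ supported in $\overline\Omega$. By the closed graph theorem, the map $\tilde f\mapsto Q[\tilde f]$ is then compact into $L^2((T_0,T)\times\Omega)$. It follows that $Q[f_k]\to0$ in $L^2((T_0,T)\times\mathbb R^n)$.

Now apply (3.3) with $\mathcal P^*V=0$, $V(0)=\zeta\in C_0^\infty$ and $V_t(0)=0$. This gives
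$$
\Big|\int c^{-2}f_k\zeta\Big|\le C\|Q[f_k]\|_{L^2((T_0,T)\times\mathbb R^n)}\|\zeta\|_{H^1}.
$$
Hence $f_k\to0$ in $H^{-1}$, a contradiction. ∎

For the optical coefficients we use the following result.

**Theorem 4.2** ([ADFV, Theorem 2.4]). *Let $\Omega$ be $C^2$-diffeomorphic to a ball. Let $D^{(j)},\sigma^{(j)}$ be Lipschitz and bounded above and below by positive constants. Let $g_1,g_2\in C^2(\partial\Omega)$ be positive, with $g_2/g_1$ quantitatively unimodal. Then*
$$
\|D^{(1)}-D^{(2)}\|_{L^2(\Omega)}+\|\sigma^{(1)}-\sigma^{(2)}\|_{L^2(\Omega)}\le C\Big(\max_{i=1,2}\|H_i^{(1)}-H_i^{(2)}\|_{L^2(\Omega)}+\|D^{(1)}-D^{(2)}\|_{L^\infty(\partial\Omega)}\Big)^{\theta}.
$$
*The constants $C$ and $\theta\in(0,1)$ depend only on $\Omega$, the illuminations and the bounds on the coefficients.*

Quantitative unimodality means that the ratio is nonconstant, that its sets of maximum points and of minimum points are connected, and that its tangential gradient is bounded below by an increasing function of the distance from these sets, positive away from them. By compactness, (2.4) implies this.

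*Proof of Theorem 2.3.* Put
$$
\psi_j=(\varrho^{(j)})^{-1/2},\qquad q_j=\frac{\Delta\psi_j}{\psi_j},\qquad \mathfrak m_j=(c^{(j)},\alpha^{(j)},q_j),\qquad f_i^{(j)}=\psi_jH_i^{(j)} .
$$
Each $\mathfrak m_j$ is an acoustic triple. The function $P_i^{(j)}$ solves the equation in (1.2) with initial data $(0,H_i^{(j)})$. The identity $\operatorname{div}(\psi^2\nabla P)=\psi(\Delta-q)(\psi P)$ therefore gives
$$
\psi_jP_i^{(j)}=Q[\mathfrak m_j,f_i^{(j)}].
$$

In $(0,T)\times\Omega^e$ we have $\psi_j=1$, and $P_i^{(1)}-P_i^{(2)}$ solves the free wave equation with zero initial data. Such a solution is bounded in $C([0,T];L^2)$ by the $L^2$ norm of its Dirichlet data [LLT]. (By finite speed of propagation, $\Omega^e$ may be truncated.) So (2.5) gives
$$
\|Q[\mathfrak m_1,f_i^{(1)}]-Q[\mathfrak m_2,f_i^{(2)}]\|_e\le C\varepsilon,\qquad i=1,2. \tag{4.1}
$$

The source $f_1^{(1)}$ has the form required in Theorem 3.1, with $m=\psi_1\sigma^{(1)}$. The source $f_1^{(2)}$ satisfies (3.1), by the maximum principle and interior elliptic estimates. We may assume $\varepsilon\le1$. Theorem 3.1 yields
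$$
\|\mathfrak m_1-\mathfrak m_2\|_{C^1}\le C\varepsilon^{\theta_1}. \tag{4.2}
$$
To recover the density, note that
$$
\operatorname{div}\big(\psi_1^2\nabla(\psi_2/\psi_1)\big)=(q_2-q_1)\psi_1\psi_2\ \text{ in }\Omega,\qquad \psi_2/\psi_1=1\ \text{ on }\partial\Omega .
$$
Hence $\|\psi_1-\psi_2\|_{L^2}\le C\|q_1-q_2\|_{L^2}$. Together with (4.2) and interpolation, this proves (2.6).

By (4.1), (4.2) and Lemma 3.8,
$$
\|Q[\mathfrak m_1,f_i^{(1)}-f_i^{(2)}]\|_e\le C\varepsilon^{\theta_1}.
$$
Proposition 4.1 gives $\|f_i^{(1)}-f_i^{(2)}\|_{H^{-1}}\le C\varepsilon^{\theta_1}$. Since $g_i\in C^2$, each $f_i^{(j)}$ is a priori bounded in $W^{1,\infty}(\Omega)$. Its extension by zero is thus bounded in $H^{1/4}(\mathbb R^n)$. Interpolating, and using the bound on $\psi_1-\psi_2$, we obtain
$$
\|H_i^{(1)}-H_i^{(2)}\|_{L^2(\Omega)}\le C\varepsilon^{\theta_1/5},\qquad i=1,2.
$$
Theorem 4.2 now gives (2.7). ∎

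*Proof of Theorem 2.4.* Two known results replace Lemma 3.6 and (3.15). Both assume $n\ge3$ and the foliation condition for $c_1$.

- If $c_1,c_2$ are smooth, agree on $\partial\Omega$, make $\partial\Omega$ strictly convex and have the same scattering relation, then $c_1=c_2$ [SUV, Theorem 1.3].
- The ray transform of $c_1$ is injective on smooth functions [UV].

With the notation of the previous proof, we have $\delta=0$. Letting $h\to0$ in Lemma 3.5, we find that $\ell_1=\ell_2$ and that $c_2$ is nontrapping. We show that the scattering relations agree.

Let $\mathcal B$ be the bundle of tangent vectors to $\partial\Omega$ of length less than $1$. By tangential projection, identify both the strictly inward and the strictly outward unit vectors with $\mathcal B$. The scattering relation of $c_j$, which sends the initial velocity of a chord to its final velocity, is then a diffeomorphism $\Sigma_j:\mathcal B\to\mathcal B$.

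Let $\tau=v\cdot dx$ be the tautological one-form on $\mathcal B$. The first variation formula says that
$$
d\ell_j=\tau-(\Sigma_j^{-1})^*\tau .
$$
Since $\ell_1=\ell_2$, the map $\Sigma=\Sigma_2^{-1}\circ\Sigma_1$ preserves $\tau$. It therefore preserves the radial vector field $Y$, which is characterized by $\iota_Yd\tau=\tau$, and it commutes with dilations of the fibres.

Thus, for each unit tangent vector $(z,e)$, there is $(z^*,e^*)$ such that
$$
\Sigma(z,te)=(z^*,te^*)\qquad(0<t<1).
$$
As $t\to1$ the two chords involved shrink to the point $z$, so $\Sigma(z,te)\to(z,e)$. Hence $(z^*,e^*)=(z,e)$. By continuity $\Sigma$ is the identity on all of $\mathcal B$, and $\Sigma_1=\Sigma_2$.

It follows that $c_1=c_2$. Lemma 3.7 with $h\to0$ and the injectivity of the ray transform give first $\alpha_1=\alpha_2$ and then $q_1=q_2$. The part of the previous proof that follows (4.2) uses only that $c_1$ is nontrapping. It yields the equality of the densities and of the optical coefficients. ∎
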